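\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fl}{\mathfrak l}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
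\newcommand{\U}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\GRic}{\mathrm{GRic}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\sd}{\mathsf d}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\pk}[1]{\langle #1\rangle_{\fk}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\proj}{proj}

\title{\textsc{Generalized Ricci flatness\\ for arbitrary structure groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the closed subgroups $G\subset\SO(n)$ for which the gravitino equation on a string algebroid implies generalized Ricci flatness. They are exactly those with no factor acting as the isotropy representation of a symmetric space. This removes the eigenvalue hypothesis from a theorem of da Silva, S\'a Earp and Vieira, and shows that one spinor solving the gravitino equation forces generalized Ricci flatness in every dimension. For all $G$, we prove that the generalized Ricci flow on a compact manifold preserves the gravitino equation. Finally, compact examples show that the excluded groups do not impose the Einstein equation, and that the coupled instanton equation cannot replace the gravitino equation.
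\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A torsion-free $G$-structure is Ricci-flat when $G$ is $\SU(m)$, $\Sp(k)$, $\rG_2$ or $\Spin(7)$. Heterotic supergravity suggests a version of this fact with torsion. The structure is required to be parallel for a connection with skew torsion, it is coupled to a $G$-instanton, and the Ricci tensor is replaced by that of a string algebroid \cite{GF14}. For closed torsion, the $\rG_2$ and $\Spin(7)$ cases are due to Ivanov--Stanchev \cite{IS} and Ivanov--Petkov \cite{IP}; see \cite{KS} for an account that includes the unitary groups. On string algebroids, the $\SU(m)$ case is treated in \cite{GF19,GGS} and the $\rG_2$ case in \cite{dSGLS}.

The most general result known to us is that of da Silva, S\'a Earp and Vieira \cite[Theorem~B]{dSSV}. They prove generalized Ricci flatness when $G$ preserves a 4-form $\psi$ such that
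\begin{equation}\label{eq:EV}\tag{EV}
\beta\ip\psi=b\,\beta\quad\text{for all }\beta\in\fg,\qquad\text{with a constant } b\neq0,
\end{equation}
and the torsion is the flux 3-form $H_\psi$ determined by $\psi$. They check \eqref{eq:EV} for the four groups above, find that it fails for $\U(m)$ and $\Sp(k)\Sp(1)$, and point out the analogy with Berger's list.

We prove that the analogy is exact for every closed subgroup of $\SO(n)$: the gravitino equation implies generalized Ricci flatness if and only if torsion-free $G$-structures are Ricci-flat. No 4-form is assumed, and the torsion is arbitrary. The resulting class of groups is strictly larger than the one allowed by \eqref{eq:EV}, whichever 4-form is chosen.

\paragraph*{The canonical 4-form}
A \emph{symmetric factor} of $G$ is a non-zero subspace $W\subset\R^n$ such that
\[
\fg=\fs\oplus\fg',\qquad \fs\subset\so(W),\qquad \fg'\subset\so(W^\perp),
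\]
where $\fs$ acts on $W$ by the isotropy representation of a Riemannian symmetric space of compact type. Let $N(G)$ be the normaliser of $G$ in $\SO(n)$. Our first result replaces the number $b$ in \eqref{eq:EV} by an operator, which always exists.

\begin{theoremA}[Theorem~\ref{thm:algebra}]\label{thm:A}
Every closed subgroup $G\subset\SO(n)$ has a canonical 4-form $\psi_G$ and a canonical symmetric endomorphism $0\le B_G\le\id$ of $\R^n$, both $N(G)$-invariant, such that
\[
\beta\ip\psi_G=B_G\circ\beta\qquad\text{for all }\beta\in\fg.
\]
The space $S=\ker B_G$ is the sum of the symmetric factors of $G$, and $X\ip\psi_G=0$ for $X\in S$.
\end{theoremA}

The form $\psi_G$ is the image of a Casimir element. Such forms go back to Kostant's characterisation of symmetric pairs \cite{Kos}; see also \cite[\S2]{MS}. Our normalisation of the Casimir element is taken from the Sugawara construction, as in the symmetric space theorem of Goddard--Nahm--Olive \cite{GNO}. The proof uses no classification.

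\paragraph*{String algebroids and Ricci flatness}
Let $(M^n,g)$ be a Riemannian manifold with a 3-form $H$. Let $P\to M$ be a principal $K$-bundle with a connection $\theta$ of curvature $F$, and fix a non-degenerate invariant symmetric pairing on $\fk$, of any signature. The heterotic Bianchi identity
\begin{equation}\label{eq:HBI}\tag{HBI}
dH=\pk{F\wedge F}
\end{equation}
makes $E=TM\oplus\ad P\oplus T^*M$ a string algebroid, and $g$ defines a generalized metric $E=V_+\oplus V_-$. The generalized Ricci tensor $\GRic^+\in\Gamma(V_-^*\otimes V_+^*)$ depends on a divergence operator only through a 1-form $\zeta$, and we denote it by $\GRic^+_\zeta$. As in \cite{dSSV}, \emph{generalized Ricci flatness} means $\GRic^+=0$.

A $G$-structure inducing $g$ satisfies the \emph{gravitino equation} if $\nabla^+=\nabla^g+\frac12g^{-1}H$ preserves it and $F$ is a section of $\fg\otimes\ad P$. We define its \emph{Lee form} by
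\[
\zeta_G=-L_G(H),\qquad\text{where}\quad L_G(\gamma)=B_G^{-1}(\gamma\ip\psi_G)\quad\text{for }\gamma\in\Lambda^3 .
\]
Here $B_G$ is inverted on $S^\perp$, which contains $\gamma\ip\psi_G$ by Theorem~\ref{thm:A}. Our main result is the following.

\begin{theoremA}\label{thm:B}
Let $G\subset\SO(n)$ be any closed subgroup. On a string algebroid, every $G$-structure satisfying the gravitino equation has
\[
\GRic^+_{\zeta_G}(a,Y)=0\qquad\text{for all }a\in V_-\text{ and }Y\in S^\perp .
\]
Moreover, the following conditions on $G$ are equivalent:
\begin{enumerate}[\rm(i),itemsep=0pt]
\item $G$ has no symmetric factor;
\item every solution of the gravitino equation satisfies $\GRic^+_{\zeta_G}=0$;
\item every solution on a compact manifold is generalized Ricci-flat for some divergence;
\item every torsion-free $G$-structure is Ricci-flat.
\end{enumerate}
\end{theoremA}

Thus, among irreducible representations of $\fg$, the only exceptions are the isotropy representations of irreducible symmetric spaces, such as those of $\SO(n)$, $\U(m)$, $\Sp(k)\Sp(1)$ and $\Spin(9)$. For reducible representations the operator $B_G$ is needed: in Example~\ref{ex:circle}, no group containing the holonomy satisfies \eqref{eq:EV}, and no invariant 4-form produces a suitable divergence.

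The stabiliser of a non-zero spinor has no symmetric factor. Hence \emph{the spinorial gravitino equation implies generalized Ricci flatness in every dimension} (Corollary~\ref{cor:spinor}). The earlier result in arbitrary dimension, \cite[Proposition~2.15]{dSGLS}, also assumes the dilatino equation.

\paragraph*{Coupled instantons}
Over an $N(G)$-structure, $E$ is a \emph{coupled $G$-instanton} if its canonical connection $D^-_+$ on $V_-$ is a $G$-instanton. This is a consequence of the gravitino equation, and \cite[Problem~2]{dSGLS} asks when it implies generalized Ricci flatness. The first part of the next theorem extends \cite[Theorem~C]{dSSV}. The second shows that some additional condition is necessary. We write $D=D^+_-$ for the gravitino operator \eqref{eq:D}.

\begin{theoremA}[Propositions~\ref{prop:master} and \ref{prop:coupled}]\label{thm:C}\leavevmode
\begin{enumerate}[\rm(i),itemsep=0pt]
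\item If $G$ has no symmetric factor, every coupled $G$-instanton satisfies $\GRic^+_{\zeta_G}=-(DL_G)(H)$.
\item If $n\ge5$ and $G$ contains the standard $\SU(2)\subset\SO(4)\subset\SO(n)$, then $\mathbb S^2\times\mathbb T^{n-2}$ carries a coupled $G$-instanton, with $K$ trivial, which is not generalized Ricci-flat for any divergence.
\end{enumerate}
\end{theoremA}

\paragraph*{Symmetric factors and Berger's list}
Quaternion-K\"ahler manifolds and irreducible symmetric spaces are Einstein. In \cite[\S2.4]{dSSV}, the equation $\GRic^+=\lambda g$ is derived for $\Sp(k)\Sp(1)$-structures with closed and parallel torsion, and the case of merely closed torsion is left open. We show that the equation fails there. The property that does extend to all groups is invariance under the flow.

\begin{theoremA}[Theorem~\ref{thm:flow} and Proposition~\ref{prop:einstein}]\label{thm:D}\leavevmode
\begin{enumerate}[\rm(i),itemsep=0pt]
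\item For every closed $G\subset\SO(n)$, the generalized Ricci flow on a string algebroid over a compact manifold preserves the gravitino equation.
\item Let $M^n$, $n\ge3$, be a simply connected irreducible symmetric space of compact type with holonomy $G$. Then $M$ carries $G$-structures satisfying the gravitino equation, with $K$ trivial and $dH=0$, such that $\GRic^+_\zeta\ne\lambda g$ for every $\lambda\in\R$ and every 1-form $\zeta$.
\end{enumerate}
\end{theoremA}

For $H=0$ and $K$ trivial, part (i) is the preservation of holonomy by the Ricci flow \cite{Ham}. For Hermitian structures it is known through the pluriclosed flow \cite{ST,GGS}, and almost Hermitian structures with closed torsion are studied by Fino--Saavedra \cite{FS}.

\medskip
The general theory occupies \S\ref{sec:theory}, the examples are in \S\ref{sec:examples}, and Appendix~\ref{app} contains the curvature computations.

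\paragraph*{Notation and conventions}
Manifolds are connected, oriented and without boundary.
\begin{itemize}[itemsep=0pt]
\item Vectors are identified with 1-forms, and a 2-form $\beta$ with the endomorphism given by $g(\beta X,Y)=\beta(X,Y)$. Thus $\langle\beta,\gamma\rangle=-\frac12\tr(\beta\gamma)$.
\item For a $k$-form $\phi$ and an orthonormal frame $\{e_i\}$, we set $\phi\ip\xi=\frac1{k!}\sum\phi_{i_1\cdots i_k}\,\xi(e_{i_1},\dots,e_{i_k},\cdots)$.
\item We write $R_{ijkl}=g(R(e_i,e_j)e_k,e_l)$ and $\Ric_{jk}=\sum_iR_{ijki}$. The symbol $\mathfrak S$ denotes a cyclic sum.
\item An invariant tensor or subspace on $\R^n$ and the field or subbundle it induces on $M$ share the same symbol.
\end{itemize}

\section{String algebroids over $G$-structures}\label{sec:theory}

We construct $\psi_G$ and $B_G$ in \S\ref{sec:form}. In \S\ref{sec:terms} we write the generalized Ricci tensor as the contraction of a tensor whose skew part is $DH$. Combining the two gives Theorem~\ref{thm:B} in \S\ref{sec:flat}. The flow is treated in \S\ref{sec:flow}.

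\subsection{The canonical 4-form}\label{sec:form}

\begin{definition}
For a closed subgroup $G\subset\SO(n)$, consider the inner product
\[
Q(\beta,\gamma)=-\tfrac12\tr_{\R^n}(\beta\gamma)-\tfrac12\tr_{\fg}(\ad_\beta\ad_\gamma)
\]
on $\fg$. Choose a $Q$-orthonormal basis $\{\beta_\nu\}$, and set
\[
\psi_G=\tfrac12\sum_\nu\beta_\nu\wedge\beta_\nu,\qquad B_G=\id+\sum_\nu\beta_\nu\circ\beta_\nu .
\]
\end{definition}

Both tensors are independent of the basis. They are $N(G)$-invariant because $Q$ is, so $B_G$ commutes with $\fg$.

\begin{theorem}[Theorem~\ref{thm:A}]\label{thm:algebra}
Write $\psi=\psi_G$, $B=B_G$ and $S=\ker B$. Then:
\begin{enumerate}[\rm(i),itemsep=0pt]
\item $\gamma\ip\psi=B\gamma$ for all $\gamma\in\fg$.
\item $|X\ip\psi|^2=g(B(\id-B)X,X)$. In particular $0\le B\le\id$, and $X\ip\psi=0$ for $X\in S$.
\item If $S\neq0$, it is a symmetric factor. Every symmetric factor is contained in $S$.
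\end{enumerate}
\end{theorem}

\begin{proof}
Put $\mu(X,Y)=\sum_\nu\beta_\nu(X,Y)\beta_\nu\in\fg$, so that $Q(\mu(X,Y),\gamma)=\gamma(X,Y)$ for $\gamma\in\fg$. By the definition of $\psi$,
\begin{equation}\label{eq:psi}
\psi(X,Y,Z,\cdot)=\mu(X,Y)Z+\mu(Y,Z)X+\mu(Z,X)Y .
\end{equation}

(i) Contracting \eqref{eq:psi} with $\gamma$ gives
\[
\gamma\ip\psi=\sum_\nu\langle\gamma,\beta_\nu\rangle\beta_\nu+\sum_\nu\beta_\nu\gamma\beta_\nu .
\]
Since $2\beta\gamma\beta=\beta^2\gamma+\gamma\beta^2-[\beta,[\beta,\gamma]]$, this equals $(B-\id)\gamma+\gamma'$, where
\[
\gamma'=\sum_\nu\langle\gamma,\beta_\nu\rangle\beta_\nu-\tfrac12\sum_\nu[\beta_\nu,[\beta_\nu,\gamma]]\in\fg .
\]
For $\delta\in\fg$, the invariance of $Q$ yields
\[
Q(\gamma',\delta)=\langle\gamma,\delta\rangle+\tfrac12\sum_\nu Q(\ad_\gamma\beta_\nu,\ad_\delta\beta_\nu)
=\langle\gamma,\delta\rangle-\tfrac12\tr_\fg(\ad_\delta\ad_\gamma)=Q(\gamma,\delta).
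\]
Hence $\gamma'=\gamma$, which proves (i).

(ii) We have $X\ip\psi=\sum_\nu\beta_\nu X\wedge\beta_\nu$. Therefore, by (i),
\[
|X\ip\psi|^2=\sum_\nu(\beta_\nu\ip\psi)(X,\beta_\nu X)=\sum_\nu g(B\beta_\nu X,\beta_\nu X)=g(B(\id-B)X,X).
\]

(iii) Suppose $S\ne0$. Both $S$ and $S^\perp$ are $\fg$-invariant, so $\mu(S,S^\perp)=0$. For $X,Y\in S$ and $Z\in S^\perp$, equation \eqref{eq:psi} and (ii) then give $\mu(X,Y)Z=0$. Thus the span $\fs$ of $\mu(S,S)$ lies in $\so(S)$. Its $Q$-orthogonal complement $\fg'$ consists of the $\gamma\in\fg$ with $\gamma(S,S)=0$, so $\fg'\subset\so(S^\perp)$. This is the required splitting of $\fg$.

Extend the bracket of $\fs$ to $\fl=\fs\oplus S$ by $[\gamma,X]=\gamma X$ and $[X,Y]=\mu(X,Y)$. The Jacobi identity holds when an entry lies in $\fs$, because $S$ is an $\fs$-module and $\mu$ is equivariant. For three entries in $S$, it follows from \eqref{eq:psi} and (ii). The inner product $Q\oplus g$ is invariant by the definition of $\mu$. The centre of $\fl$ is graded. It is zero, since $\fs$ acts faithfully on $S$ and $\sum\beta_\nu^2=-\id$ on $S$. So $\fl$ is compact semisimple, and $(\fl,\fs)$ is a symmetric pair of compact type with isotropy representation $S$.

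Conversely, let $W$ be a symmetric factor, with $\fg=\fs\oplus\fg'$ and symmetric pair $\fl=\fs\oplus W$. Let $\hat Q$ be $-\frac12$ times the Killing form of $\fl$. Then $\hat Q=Q$ on $\fs$, and $Q(\fs,\fg')=0$, so we may take $\{\beta_\nu\}$ adapted to $\fs\oplus\fg'$. For $X\in W$, the map $\ad_X$ exchanges $\fs$ and $W$, so $\ad_X^2$ has the same trace on both. Hence
\[
\hat Q(X,X)=-\tr_\fs(\ad_X^2)=\sum_\nu\hat Q(\beta_\nu X,\beta_\nu X)=\hat Q(X-BX,X).
\]
As $B|_W$ is $\hat Q$-symmetric, it vanishes.
\end{proof}

Define maps on $\Lambda^1\otimes\Lambda^2$ by $\alt(v\otimes\beta)=v\wedge\beta$ and $\con(v\otimes\beta)=v\ip\beta$. For $\beta\in\fg$, Theorem~\ref{thm:algebra}(i) gives $(v\wedge\beta)\ip\psi_G=v\ip(\beta\ip\psi_G)=B_G(v\ip\beta)$. Consequently,
\begin{equation}\label{eq:key}
L_G\circ\alt=\proj_{S^\perp}\circ\con\qquad\text{on }\Lambda^1\otimes\fg .
\end{equation}

\begin{remark}
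The kernel of $\alt$ on $\Lambda^1\otimes\fg$ also appears in Lorentzian holonomy theory. For irreducible $\fg$, the cases in which $\con$ vanishes on it can be read off from the case-by-case results of Galaev \cite{Gal}. Formula \eqref{eq:key} proves this vanishing uniformly whenever $S=0$.
\end{remark}

\subsection{The Yang--Mills and Ricci--Bismut terms}\label{sec:terms}

We identify $V_+\cong TM$ and $V_-\cong TM\oplus\ad P$, and write $F_r=\pk{F,r}$ for $r\in\ad P$. We use two standard formulas \cite{GF14}, in the conventions of \cite[\S1.3]{dSSV}. The gravitino operator is
\begin{equation}\label{eq:D}
D_{X+r}Y=\nabla^+_XY-F_rY,
\end{equation}
and it extends to all tensors as a derivation. For the divergence $\dv^{V_+}-2\langle\zeta,\cdot\rangle$, where $\dv^{V_+}$ is the Riemannian divergence and $\zeta\in\Omega^1(M)$,
\begin{equation}\label{eq:GRic}
\GRic^+_\zeta(X+r,Y)=(\Ric^++F\circ F+\nabla^+\zeta)(X,Y)-\pk{(d^{\theta*}F-F\ip H+\zeta\ip F)(Y),r},
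\end{equation}
with $F\circ F=\sum_i\pk{i_{e_i}F\otimes i_{e_i}F}$. Every other divergence has the same $\GRic^+$ as one of these.

For $a=X+r\in V_-$, define $\cR_a\in\Lambda^1\otimes\Lambda^2$ by
\[
\cR_a(Y)=R^+(X,Y)-\pk{F(X,Y),F}+\pk{\nabla^{\theta,+}_YF,r}.
\]
The next lemma involves no $G$-structure. The idea of applying the Bianchi identity in this way comes from \cite{IS,IP} and is also used in \cite[\S1.2]{dSSV}.

\begin{lemma}\label{lem:R}
On any string algebroid, $\alt\cR_a=D_aH$ and $\GRic^+_\zeta(a,\cdot)=\con\cR_a+D_a\zeta$.
\end{lemma}

\begin{proof}
Let $a=X$. By \eqref{eq:bianchi} and \eqref{eq:HBI},
\[
\alt\cR_X=\nabla_X^+H+\tfrac12i_XdH-\pk{i_XF\wedge F}=\nabla^+_XH .
\]
Also, $\con\cR_X=(\Ric^++F\circ F)(X,\cdot)$ by definition.

Let $a=r$. Since $\nabla^+$ has torsion $H$, the identity $d^\theta F=0$ reads
\[
\mathfrak S_{Y,Z,W}\big((\nabla^{\theta,+}_YF)(Z,W)+F(H(Y,Z,\cdot),W)\big)=0 .
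\]
Pairing with $r$ gives $(\alt\cR_r)(Y,Z,W)=\mathfrak S\,H(Y,Z,F_rW)=(D_rH)(Y,Z,W)$. Finally,
\[
\sum_ie_i\ip\nabla^{\theta,+}_{e_i}F=-d^{\theta*}F+F\ip H
\qquad\text{and}\qquad D_r\zeta=-\zeta\ip F_r .
\]
Comparison with \eqref{eq:GRic} completes the proof.
\end{proof}

\subsection{Generalized Ricci flatness and coupled equations}\label{sec:flat}

The condition that $\cR_a\in\Lambda^1\otimes\fg$ for all $a$ is part of the coupled $G$-instanton equation, because $\cR$ consists of two blocks of the curvature of $D^-_+$; see \cite[\S1.4]{dSSV}. The case $S=0$ of the following proposition is therefore Theorem~\ref{thm:C}(i).

\begin{proposition}\label{prop:master}
Let $E$ be a string algebroid over an $N(G)$-structure, with $\cR_a\in\Lambda^1\otimes\fg$ for all $a\in V_-$. Then
\[
\GRic^+_{\zeta_G}(a,\cdot)=\proj_S(\con\cR_a)-(D_aL_G)(H).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:R} and \eqref{eq:key},
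\[
D_a\zeta_G=-(D_aL_G)(H)-L_G(\alt\cR_a)=-(D_aL_G)(H)-\proj_{S^\perp}(\con\cR_a).
\]
Add $\con\cR_a$ to both sides and apply Lemma~\ref{lem:R} again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Assume the gravitino equation. Then $R^+(X,Y)$ and $F_r$ lie in $\fg$. The subbundle $\fg$ is $\nabla^+$-parallel, so $\pk{\nabla_Y^{\theta,+}F,r}\in\fg$ as well, and Proposition~\ref{prop:master} applies. By \eqref{eq:D}, the operator $D$ annihilates every field induced by a $G$-invariant tensor, in particular $L_G$. Hence $\GRic^+_{\zeta_G}(a,\cdot)\in S$, which is the first assertion.

Together with Theorem~\ref{thm:A}, this gives (i)$\Rightarrow$(ii). Clearly (ii)$\Rightarrow$(iii). Taking $H=0$ and $K$ trivial gives (ii)$\Rightarrow$(iv).

Suppose that (i) fails. Let $W$ be a symmetric factor, let $M_W$ be the corresponding simply connected compact symmetric space, and let $M$ be its product with a flat torus of dimension $n-\dim W$. The holonomy group of $M$ is connected, with Lie algebra $\fs\subset\fg$. So $M$ has a torsion-free $G$-structure, which solves the gravitino equation with $H=0$ and $K$ trivial. Its scalar curvature is positive. If $\Ric^g+\nabla^g\zeta=0$ for some $\zeta$, integrating the trace gives a contradiction. Thus (iii) and (iv) both fail.
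\end{proof}

\begin{remark}\label{rem:compare}
By Lemma~\ref{lem:R}, when $S=0$ the solutions of $\GRic^+_\zeta=0$ are exactly the $\zeta$ with $D(\zeta-\zeta_G)=0$.

When $S\neq0$, Theorem~\ref{thm:algebra} gives a basis of $\fs=\fg\cap\so(S)$ with
\begin{equation}\label{eq:null}
\sum_{\beta_\nu\in\fs}\beta_\nu\wedge\beta_\nu=2\psi_G|_S=0 .
\end{equation}
Pairing this with a 4-form satisfying \eqref{eq:EV} would give $b\sum|\beta_\nu|^2=0$. So \eqref{eq:EV} implies $S=0$. In that case $\gamma\mapsto\frac1b\gamma\ip\psi$ also satisfies \eqref{eq:key}, and the same proof recovers \cite[Theorem~B]{dSSV} with its divergence, without the assumption $H=H_\psi$.
\end{remark}

\begin{corollary}\label{cor:spinor}
Let $E$ be a string algebroid over a spin manifold of any dimension. Suppose that a non-zero spinor $\eta$ satisfies $\nabla^+\eta=0$ and $F\cdot\eta=0$. Then $\GRic^+_{\zeta_G}=0$, where $G$ is the image in $\SO(n)$ of the stabiliser of $\eta$.
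\end{corollary}

\begin{proof}
Being parallel, $\eta$ takes values in one $\Spin(n)$-orbit. It therefore defines a $G$-structure, which satisfies the gravitino equation. To exclude symmetric factors we use Parthasarathy's computation \cite{Par}. In the Clifford algebra, a 2-form satisfies $\beta\cdot\beta=\beta\wedge\beta-|\beta|^2$. If $S\ne0$, then \eqref{eq:null} gives
\[
0=\sum_{\beta_\nu\in\fs}\beta_\nu\cdot\beta_\nu\cdot\eta=-\sum_{\beta_\nu\in\fs}|\beta_\nu|^2\,\eta ,
\]
a contradiction. Now apply Theorem~\ref{thm:B}.
\end{proof}

\subsection{The total space and the generalized Ricci flow}\label{sec:flow}

\paragraph{Lifting to closed torsion}
Following \cite{BH,GGS}, equip the total space of $p:P\to M$ with the pseudo-Riemannian metric and the closed 3-form
\[
\bar g=p^*g-\pk{\theta\otimes\theta},\qquad
\bar H=p^*H-\pk{\theta\wedge F}+\tfrac16\pk{\theta\wedge[\theta\wedge\theta]} .
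\]
Let $X^h$ denote the horizontal lift of $X$, and $r^*$ the fundamental field of $r\in\fk$. At a point of $P$, we identify $X^h+r^*$ with $X+r\in V_-$.

\begin{lemma}\label{lem:lift}
The Bismut connection $\bar\nabla^+$ of $(\bar g,\bar H)$ satisfies $\bar\nabla^+r^*=0$ and $\bar\nabla^+_aY^h=(D_aY)^h$. Moreover,
\[
\bar R^+(a,Y^h)=\cR_a(Y),\qquad
\overline{\Ric}{}^+(a,Y^h)=\GRic^+_0(a,Y),\qquad \overline{\Ric}{}^+(a,r^*)=0 .
\]
\end{lemma}

\begin{proof}
The field $r^*$ is Killing, and $d\big(\bar g(r^*,\cdot)\big)=-\pk{r,d\theta}=i_{r^*}\bar H$. Hence $r^*$ is parallel, and so is the horizontal distribution. O'Neill's formula now gives $\bar\nabla^+_{X^h}Y^h=(\nabla^+_XY)^h$. Since $[r^*,Y^h]=0$, we also have $\bar\nabla^+_{r^*}Y^h=\bar H(r^*,Y^h,\cdot)=-(F_rY)^h$.

Thus $\bar\nabla^+=p^*\nabla^+-\pk{\theta,F}$ on the horizontal bundle $p^*TM$, with $F$ acting as an endomorphism. The curvature of this connection is $R^+(X,Y)-\pk{F(X,Y),F}$ on $(X^h,Y^h)$, and $\pk{r,\nabla^{\theta,+}_YF}$ on $(r^*,Y^h)$. The curvature annihilates vertical vectors, so the Ricci tensor is given by $\con\cR_a$, and Lemma~\ref{lem:R} applies.
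\end{proof}

For compact manifolds and a definite pairing, a known variational argument strengthens the conclusion of Theorem~\ref{thm:B}.

\begin{corollary}\label{cor:compact}
Suppose that $G$ has no symmetric factor, that $M$ and $K$ are compact, and that $\pk{\cdot,\cdot}$ is negative definite. For every solution of the gravitino equation there is a function $f$ such that $D(\zeta_G-df)=0$, and both $\GRic^+$ and $\GRic^-$ vanish for the divergence $\dv^{V_+}-2\langle df,\cdot\rangle$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:B} and Lemma~\ref{lem:lift}, $\overline{\Ric}{}^++\bar\nabla^+p^*\zeta_G=0$ on $P$. On a compact Riemannian manifold with a closed 3-form, if this equation holds for some 1-form, then it holds for an exact one; see \cite[Chapter~6]{GS} and \cite[Proposition~2.6]{KS}. Averaging the potential over $K$ gives $f$ with $\GRic^+_{df}=0$, and Remark~\ref{rem:compare} gives $D(\zeta_G-df)=0$. For a closed 1-form, $\GRic^-$ is the transpose of $\GRic^+$; see \cite[\S1.3]{dSSV}.
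\end{proof}

\paragraph{Preservation of the gravitino equation}
The generalized Ricci flow on a string algebroid \cite{GF19,GGS} is the system
\begin{equation}\label{eq:flow}
\dot g=-2\Ric^g+\tfrac12H^2-2F\circ F,\qquad
\dot\theta=-d^{\theta*}F+F\ip H,\qquad
\dot H=-dd^*H+2\pk{\dot\theta\wedge F},
\end{equation}
where $H^2_{ij}=\sum H_{ikl}H_{jkl}$. It preserves \eqref{eq:HBI}.

\begin{theorem}[Theorem~\ref{thm:D}(i)]\label{thm:flow}
Let $G\subset\SO(n)$ be closed and $M$ compact. Let $(g_t,H_t,\theta_t)$, $t\in[0,T)$, be a smooth solution of \eqref{eq:flow} and \eqref{eq:HBI}. Suppose that a $G$-structure satisfies the gravitino equation at $t=0$, and evolve its frames by
\[
\dot e_i=(\Ric^++F\circ F)(\cdot,e_i).
\]
Then the resulting $G$-structure induces $g_t$ and satisfies the gravitino equation for every $t$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:lift}, the Ricci tensor of $\bar\nabla^+$ is $A=p^*(\Ric^++F\circ F)+\pk{\theta\otimes\dot\theta}$. Recall that $\Ric^+=\Ric^g-\frac14H^2-\frac12d^*H$. Differentiating $\bar g$ and $\bar H$, we find
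\[
\partial_t\bar g=-(A+A^T),\qquad
\partial_t\bar H=p^*\dot H-2\pk{\dot\theta\wedge F}+d\pk{\theta\wedge\dot\theta}=d(A-A^T).
\]
So Lemma~\ref{lem:YM} applies on $P$. The time derivative $\nabla_tY=\dot Y-A(\cdot,Y)$ annihilates the fundamental fields, as does $\bar\nabla^+$. Both therefore descend to the quotient $p^*TM$ of $TP$. There $\nabla_t$ preserves $g_t$, and its parallel frames are those in the statement.

The group $G$ is the stabiliser of a vector in some orthogonal representation of $\SO(n)$ \cite[Chapter~0, Theorem~5.2]{Bre}. Let $\mathcal W\to M$ be the associated bundle, identified at different times by $\nabla_t$. The initial $G$-structure is a section $\xi_0$ of $\mathcal W$, and the gravitino equation says that $D\xi_0=0$.

Let $\sd$ be the exterior derivative of $p^*\mathcal W$-valued forms on $P$ induced by $\bar\nabla^+$. Let $\sd^*$ be its formal adjoint for $\bar g$, and put $\Delta=\sd\sd^*+\sd^*\sd$. The $K$-invariant forms are the sections of a vector bundle over $M$. On them, $\Delta$ is a differential operator on $M$ whose principal symbol at $\alpha\in T^*M$ is $\bar g(p^*\alpha,p^*\alpha)\id=|\alpha|^2\id$. It is thus of Laplace type, whatever the signature of $\bar g$.

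Solve the linear heat equation $\nabla_t\xi=-\Delta\xi$ with initial value $\xi_0$, and put $u=\sd\xi=D\xi$. Write $\Omega$ for the curvature of $p^*\mathcal W$. Then $\sd u=\Omega\xi$, so $(\sd^*\sd u)_i=(\sd^*\Omega)_i\,\xi-\Omega^m{}_i\,u_m$. Lemma~\ref{lem:YM} gives
\[
\nabla_tu_i=-(\sd\sd^*u)_i-(\sd^*\Omega+\Omega\ip\bar H)_i\,\xi
=-(\Delta u)_i-\Omega^m{}_i\,u_m-(\sd u\ip\bar H)_i .
\]
This is a homogeneous linear parabolic system on the compact manifold $M$, with $u(0)=0$. Hence $u=0$ for all $t$, and then $\nabla_t\xi=-\sd^*u=0$. So $\xi_t$ defines the transported $G$-structure, and $D\xi_t=0$.
\end{proof}

\section{Examples}\label{sec:examples}

We first compute $B_G$ for some irreducible groups. We then construct a solution outside the scope of \eqref{eq:EV}, followed by the counterexamples in Theorems~\ref{thm:D} and \ref{thm:C}.

\subsection{Irreducible structure groups}

If $\R^n$ is irreducible, then $B_G=b\,\id$ by Schur's lemma. Write $\fg=\bigoplus\fg_i$ as the sum of its centre and its simple ideals. On $\fg_i$, the Killing form is a multiple $c_i$ of the trace form of $\R^n$. Taking the trace of $B_G$ gives
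\[
b=1-\frac2n\sum_i\frac{\dim\fg_i}{1+c_i}.
\]
For example:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
G&\SU(m)&\Sp(k)&\Sp(k)\U(1)&\rG_2&\Spin(7)\\\hline
n&2m&4k&4k&7&8\\
c_i&m&k+1&k+1,\ 0&4&5\\
b&\frac1m&\frac3{2k+4}&\frac{k-1}{k(k+2)}&\frac15&\frac18
\end{array}
\]

\subsection{Deformations along two Killing fields}

The following construction is the TsT transformation of string theory \cite{LM}. Its compatibility with the generalized Ricci tensor is an instance of T-duality \cite{GF19,SV}. We include a proof of the form we need. In this subsection, $K$ is trivial.

Let $(M,g_0)$ carry a torsion-free $G$-structure, with Levi-Civita connection $\nabla^0$. Let $U_1,U_2$ be commuting Killing fields, independent on a dense open set, with $\nabla^0U_i\in\fg$. A tensor is \emph{invariant} if both fields preserve it. Define
\[
\Pi X=g_0(X,U_1)U_2-g_0(X,U_2)U_1,\qquad \Pi_\pm=\id\pm\Pi .
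\]
As $\Pi$ is skew, $\Pi_\pm$ are invertible. Define $g$ by $g(\Pi_+X,\Pi_+Y)=g_0(X,Y)$. Put $f=-\log(1+|U_1\wedge U_2|_{g_0}^2)$, so that $e^{-f}\vol_g=\vol_{g_0}$.

\begin{lemma}\label{lem:tst}
There is an exact 3-form $H$ such that the Bismut connection of $(g,H)$ satisfies
\begin{equation}\label{eq:tst1}
\Pi_+^{-1}\nabla^+_{\Pi_-X}(\Pi_+Y)=\nabla^0_{\Pi_-X}Y+g_0(X,U_1)\nabla^0_YU_2-g_0(X,U_2)\nabla^0_YU_1 .
\end{equation}
In particular, the image of the $G$-structure under $\Pi_+$ satisfies the gravitino equation. If $Z$ is an invariant vector field and $\zeta=df+g(\Pi_+Z,\cdot)$, then
\begin{equation}\label{eq:tst2}
\GRic^+_\zeta(\Pi_-X,\Pi_+Y)=\Ric^{g_0}(X,Y)+g_0(\nabla^0_XZ,Y).
\end{equation}
\end{lemma}

\begin{proof}
For a 1-form $\alpha$, put $\alpha_i=\alpha(U_i)$ and $\hat\alpha=\alpha_1U_2-\alpha_2U_1$. The map $\Phi(X+\alpha)=X+\hat\alpha+\alpha$ is orthogonal on $TM\oplus T^*M$. If $X+\alpha$ and $Y+\gamma$ are invariant, then $i_{U_i}d\alpha=-d\alpha_i$, and so
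\[
[X,\hat\gamma]=\widehat{\cL_X\gamma},\qquad [\hat\alpha,Y]=-\widehat{i_Yd\alpha},\qquad[\hat\alpha,\hat\gamma]=0,\qquad
\cL_{\hat\alpha}\gamma=\gamma_2d\alpha_1-\gamma_1d\alpha_2=i_{\hat\gamma}d\alpha .
\]
Thus $\Phi$ preserves the untwisted Dorfman bracket of invariant sections.

The images $V_\pm$ of the graphs of $\pm g_0$ form a generalized metric. It corresponds to $g$ and an exact form $H$. With $\pi$ the anchor, the connections $\nabla^\pm$ are given by $\nabla^+_{\pi a}\pi y=\pi[a,y]_+$ and $\nabla^-_{\pi y}\pi a=\pi[y,a]_-$, for $a\in\Gamma(V_-)$ and $y\in\Gamma(V_+)$ \cite[Lemma~2.7]{dSGLS}. Since $\pi\Phi(X\pm g_0X)=\Pi_\pm X$, invariant fields satisfy
\begin{equation}\label{eq:tst3}
\nabla^\pm_{\Pi_\mp X}(\Pi_\pm Y)=\Pi_\pm\nabla^0_XY .
\end{equation}
This is \eqref{eq:tst1} for invariant $X,Y$, because then $\nabla^0_YU_i=\nabla^0_{U_i}Y$. The difference of the two sides of \eqref{eq:tst1} is tensorial, and local invariant fields span $TM$ on a dense set. So \eqref{eq:tst1} holds everywhere.

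Let $\dv_0$ be the divergence for $e^{-f}\vol_g=\vol_{g_0}$. Substituting $[W,X]=\nabla^-_WX-\nabla^+_XW$ in the definition of $R^+(W,X)Y$ and taking the trace gives
\[
(\Ric^++\nabla^+df)(X,Y)=\dv_0(\nabla^+_XY)-X(\dv_0Y)-\tr\big(W\mapsto\nabla^+_{\nabla^-_WX}Y\big).
\]
The same formula, with $\nabla^0$ in place of $\nabla^\pm$, computes $\Ric^{g_0}$. For invariant $X$, the field $\Pi X$ is $\dv_0$-free and annihilates invariant functions. Hence, by \eqref{eq:tst3}, each term evaluated on $(\Pi_-X,\Pi_+Y)$ equals the corresponding term of $\Ric^{g_0}(X,Y)$ when $X,Y$ are invariant. Applying \eqref{eq:tst3} to $Z$ gives the remaining term of \eqref{eq:tst2}, and density finishes the proof.
\end{proof}

\begin{example}[A group with no eigenvalue]\label{ex:circle}
Let $0<k<l$ be integers, and let $G\subset\SO(5)$ be the circle generated by $\beta=ke^{12}+le^{34}$. Then
\[
\psi_G=\frac{kl}{k^2+l^2}\,e^{1234},\qquad B_G=\frac{\mathrm{diag}(l^2,l^2,k^2,k^2,k^2+l^2)}{k^2+l^2},
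\]
so $G$ has no symmetric factor. An equation $\beta\ip\psi=b\beta$ requires $l\psi_{1234}=bk$ and $k\psi_{1234}=bl$, which forces $b=0$. Therefore no group containing $G$ satisfies \eqref{eq:EV}. Nor does $G$ fix a spinor, since $\pm k\pm l\neq0$.

Apply Lemma~\ref{lem:tst} to flat $\R^5$, with $U_1(x)=\beta x$ and $U_2=\partial_5$. The result is the Melvin background of string theory; see \cite{RT}. By \eqref{eq:tst1}, in the frame $\Pi_+\partial_i$,
\[
\nabla^+=d-\frac{dx^5+g_0(U_1,\cdot)}{1+|U_1|_{g_0}^2}\otimes\beta .
\]
The curvature at the origin is $-2\beta\otimes\beta$, so the holonomy is exactly $G$. By \eqref{eq:tst2} and Remark~\ref{rem:compare}, $\zeta_G-df$ is parallel. Both forms vanish on the fixed line, which is spanned by $\Pi_+\partial_5=\partial_5-U_1$. Hence
\[
\zeta_G=df=-d\log(1+|U_1|_{g_0}^2).
\]
Every $G$-invariant 4-form is a multiple of $\psi_G$, and $H\ip\psi_G=-B_G\,df$. Since $df$ has components in both planes, no multiple of $B_G\,df$ differs from $df$ by a parallel form. So no invariant 4-form $\psi$ has $\GRic^+_{H\ip\psi}=0$.
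\end{example}

\begin{proposition}[Theorem~\ref{thm:D}(ii)]\label{prop:einstein}
Let $(M^n,g_0)$, $n\geq3$, be a simply connected irreducible symmetric space of compact type with holonomy $G$. Let $U_1,U_2$ generate a 2-torus of isometries. Then the solution $(g,H)$ of Lemma~\ref{lem:tst} has $\GRic^+_\zeta\ne\lambda g$ for all $\lambda\in\R$ and $\zeta\in\Omega^1(M)$.
\end{proposition}

\begin{proof}
The isometry group is compact semisimple of dimension greater than three, so it contains a 2-torus. The torus acts freely on a dense open set. Every Killing field $U$ has $\nabla^0U\in\fg$, because the isotropy and holonomy algebras coincide. Thus Lemma~\ref{lem:tst} applies.

Suppose that $\GRic^+_\zeta=\lambda g$. This equation is affine in $\zeta$, so after averaging over the torus we may write $\zeta=df+g(\Pi_+Z,\cdot)$ with $Z$ invariant. We have $\Ric^{g_0}=\lambda_0g_0$ with $\lambda_0>0$, and \eqref{eq:tst2} becomes
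\[
\nabla^0Z=\lambda\,O-\lambda_0\id,\qquad O=\Pi_+^{-1}\Pi_- .
\]
Since $n\ge3$, there is a unit speed $g_0$-geodesic $\gamma$ that is initially orthogonal to $U_1$ and $U_2$. It remains orthogonal to these Killing fields, so $O\dot\gamma=\dot\gamma$. The bounded function $g_0(Z,\dot\gamma)$ then has constant derivative $\lambda-\lambda_0$, whence $\lambda=\lambda_0$.

It follows that $\dv_0Z=\lambda_0(\tr O-n)$. As $O$ is orthogonal, this function is non-positive, and it is negative wherever $\Pi\ne0$. This contradicts the divergence theorem.
\end{proof}

For $M=\mathbb{HP}^k$, $k\ge2$, we obtain $\Sp(k)\Sp(1)$-structures with closed skew torsion. Rescaling $U_1$ makes them arbitrarily close to the standard one. Their torsion is the flux 3-form $H_\kappa$ of \cite[\S2.4]{dSSV}, because the flux operator is invertible for this group.

\subsection{A coupled instanton that is not generalized Ricci-flat}

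When $K$ is trivial, $D^-_+=\nabla^-$. The coupled $G$-instanton equation then says that $dH=0$ and that $\nabla^-$ is a $G$-instanton. As in \cite{dSGLS}, the form $H$ is an independent unknown.

\begin{proposition}[Theorem~\ref{thm:C}(ii)]\label{prop:coupled}
For $n\ge5$, the manifold $\mathbb S^2\times\mathbb T^{n-2}$ has an $\SU(2)$-structure and a closed 3-form such that $\nabla^-$ is an $\SU(2)$-instanton and $\GRic^+_\zeta\neq0$ for every $\zeta$.
\end{proposition}

\begin{proof}
Let $x:\mathbb S^2\to\R^3\subset\R^{n-2}$ be the unit sphere, with metric $g$ and area form $\omega$. Give the Lie algebra $\R^{n-2}$ the negative of the Euclidean pairing. As $\int x\,\omega=0$, the trivial bundle $P=\mathbb S^2\times\mathbb T^{n-2}$ has a connection $\theta$ with curvature $F=x\,\omega$. Lift these data, with $H=0$, to $(\bar g,\bar H)$ as in \S\ref{sec:flow}.

Here $\cR_X(Y)=(|x|^2-1)\,\omega(X,Y)\,\omega=0$ and $\cR_r(Y)=-(r\cdot dx(Y))\,\omega$. Also, $\bar R^+(r^*,s^*)=[F_r,F_s]=0$. By Lemma~\ref{lem:lift},
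\[
\bar R^+=\sigma\otimes\omega,\qquad\sigma=\sum_j dx^j\wedge\theta^j,\qquad
\overline{\Ric}{}^+=-\sum_j\theta^j\otimes{*dx^j}.
\]
Let $W\subset TP$ be the sum of the horizontal bundle and the vertical subbundle $dx(T\mathbb S^2)$. Then $\sigma$ is the fundamental form of an orthogonal complex structure on $W$. Orient $W$ so that $\sigma$ is anti-self-dual. The bundle $W$ is pulled back from $T\mathbb S^2\oplus T\mathbb S^2$, which is trivial because $w_2=0$. The bundle $W^\perp$ is framed by $x$ and a basis of $\R^{n-5}$. Oriented orthonormal framings of the two define an $\SU(2)$-structure with $\mathfrak{su}(2)=\Lambda^2_-W$, and this bundle contains $\sigma$.

Now equip $P$ with $(\bar g,-\bar H)$ and a trivial gauge group. Its connection $\nabla^-$ is $\bar\nabla^+$, which is an $\SU(2)$-instanton. Suppose that $\GRic^+_\zeta=0$. After averaging over the torus, $\zeta$ is dual to $Z^h+z^*$, for a vector field $Z$ on $\mathbb S^2$ and a map $z:\mathbb S^2\to\R^{n-2}$. The symmetric part of the Ricci tensor does not depend on the sign of $\bar H$, and $\cL_{Z^h+z^*}\theta=i_ZF+dz$. So the symmetric part of the equation is
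\[
\cL_Zg=0,\qquad i_ZF+dz=*dx .
\]
Applying $d$ to the second equation gives $dx(Z)\,\omega=-2x\,\omega$. This is impossible, because $dx(Z)$ is orthogonal to $x$.
\end{proof}

Extending the structure group from $\SU(2)$ to $G$ completes the proof of Theorem~\ref{thm:C}.

\section*{Afterword}
\addcontentsline{toc}{section}{Afterword}

Theorem~\ref{thm:B} settles which structure groups force generalized Ricci flatness. It does not say which of them occur as the holonomy of a compact solution. We have obtained the vanishing of $\GRic^-$ only under the hypotheses of Corollary~\ref{cor:compact}, and we leave open the case of compact manifolds with an indefinite pairing. Finally, Theorem~\ref{thm:D}(ii) rules out the equation $\GRic^+=\lambda g$, but it leaves room for a weaker Einstein condition on symmetric factors.

\appendix
\section{Curvature identities}\label{app}

Here $g$ has any signature, $\nabla$ is its Levi-Civita connection, and repeated indices are contracted with $g$. The curvature of $\nabla^\pm=\nabla\pm\frac12g^{-1}H$ is
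\[
R^\pm_{ijkl}=R^g_{ijkl}\pm\tfrac12(\nabla_iH_{jkl}-\nabla_jH_{ikl})+\tfrac14(H_{ikp}H_{jlp}-H_{jkp}H_{ilp}).
\]
Since $\nabla^+_iH_{jkl}=\nabla_iH_{jkl}-\frac12\mathfrak S_{j,k,l}H_{ijp}H_{klp}$, we obtain the familiar identities
\begin{equation}\label{eq:bianchi}
\mathfrak S_{j,k,l}\,R^+_{ijkl}=\nabla^+_iH_{jkl}+\tfrac12(dH)_{ijkl},\qquad R^+_{ijkl}-R^-_{klij}=\tfrac12(dH)_{ijkl}.
\end{equation}
The next lemma says that, after a version of Uhlenbeck's change of frame, $\nabla^+$ evolves by a Yang--Mills flow with torsion.

\begin{lemma}\label{lem:YM}
Suppose that $dH=0$, $\dot g=-(A+A^T)$ and $\dot H=d(A-A^T)$, where $A=\Ric^+$. Then $\nabla_tY=\dot Y-A(\cdot,Y)$ preserves $g$, and
\[
[\nabla_t,\nabla^+_i]=-(\sd^*R^++R^+\ip H)_i .
\]
Here $R^+$ is regarded as an endomorphism-valued 2-form, and $\sd^*$ is the codifferential coupled to $\nabla^+$.
\end{lemma}

\begin{proof}
Compatibility with $g$ is immediate. The Christoffel symbols of $\nabla^+$ vary by
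\begin{align*}
g_{kl}\dot\Gamma^l_{ij}&=\tfrac12(\nabla_i\dot g_{jk}+\nabla_j\dot g_{ik}-\nabla_k\dot g_{ij})+\tfrac12\dot H_{ijk}-\tfrac12H_{ijp}\dot g_{pk}\\
&=-\nabla_iA_{kj}-\nabla_jA_{ik}+\nabla_kA_{ij}+\tfrac12H_{ijp}(A_{pk}+A_{kp}).
\end{align*}
The tensor $C_{ijk}=g([\nabla_t,\nabla_i^+]\partial_j,\partial_k)$ equals $g_{kl}\dot\Gamma^l_{ij}+\nabla^+_iA_{kj}$, so
\[
C_{ijk}=\nabla_kA_{ij}-\nabla_jA_{ik}+\tfrac12H_{ijp}A_{pk}-\tfrac12H_{ikp}A_{pj}.
\]
By \eqref{eq:bianchi}, $R^+_{mijk}=R^-_{jkmi}$. The second Bianchi identity for $\nabla^-$ therefore reads
\[
\mathfrak S_{l,j,k}\big(\nabla_lR^+_{mijk}+\tfrac12H_{lmp}R^+_{pijk}+\tfrac12H_{lip}R^+_{mpjk}\big)=0 .
\]
Contracting $l$ with $m$ gives
\[
C_{ijk}=\nabla_mR^+_{mijk}-\tfrac12H_{mjp}R^+_{mipk}-\tfrac12H_{mkp}R^+_{mijp}+\tfrac12H_{mip}R^+_{mpjk}.
\]
The first three terms are $-\sd^*R^+$, and the last is $-R^+\ip H$.
\end{proof}

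\end{document}
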